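\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathsf{F}}
\newcommand{\dF}{\langle\mathsf{F}\rangle}
\newcommand{\A}{\mathsf{A}}
\newcommand{\dA}{\langle\mathsf{A}\rangle}
\newcommand{\C}{\mathsf{C}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\HEFL}{\mathsf{H}\mathbf{EFL}}
\newcommand{\OEFL}{\mathsf{O}\mathbf{EFL}}

\title{Axiomatizing and Deciding Epistemic Logics of Friendship via a Transfer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Epistemic Logics of Friendship via a Transfer Theorem}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Sano axiomatized the Epistemic Logic of Friendship (EFL) by a Hilbert system with two non-orthodox rules, and extended the result to $\mathbf{KT}$, $\mathbf{S4}$ and $\mathbf{S5}$ knowledge. We prove a transfer theorem for completeness and decidability in EFL and draw three consequences. First, Sano's system, extended by a normal logic of knowledge and by any satisfiable set of pure conditions on friendship, is complete if and only if that logic is Kripke complete. Second, for arbitrary and for irreflexive symmetric friendship, both non-orthodox rules can be traded for two axiom schemes. Third, the basic logic is PSPACE-complete, and the logic of irreflexive symmetric friendship is EXPTIME-complete. Orthodox axiomatizations and exact complexity bounds are also obtained with the operator ``every agent'' and with agents who know who their friends are. In the last case we show that no finite orthodox axiomatization exists.
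\end{abstract}

\section{Introduction}

The Epistemic Logic of Friendship ($\mathbf{EFL}$) of Seligman, Liu and Girard~\cite{SLG11,SLG13} evaluates a formula at a pair of a state and an agent. The knowledge operator $\Box$ changes the state, the friendship operator $\F$ changes the agent, and nominals are rigid names of agents. Sano~\cite{Sano} extracted a complete Hilbert system $\HEFL$ for this logic from a tree sequent calculus. He also treated the extensions in which $\Box$ obeys $\mathbf{KT}$, $\mathbf{S4}$ or $\mathbf{S5}$ and friendship obeys finitely many universal conditions called regular implications. His system has two \emph{non-orthodox} rules, that is, rules with a freshness condition on a nominal. Balbiani and Fern\'andez Gonz\'alez~\cite{BF} later gave a canonical model proof of completeness, obtained decidability from finite models, and axiomatized further extensions, including one with the binder $\downarrow$. Their systems also use non-orthodox rules. This paper determines for which logics of knowledge Sano's system is complete, whether its two rules are needed, and how hard the resulting logics are.

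Without nominals, $\mathbf{EFL}$ is just the fusion $\mathbf{K}\oplus\mathbf{K}$~\cite{BF}. The obstacle to treating the full logic as a fusion is that all states have the same agents under the same names, so that information passes between the two dimensions. More passes if we add the operator $\A$ (``every agent''), which belongs to the language of~\cite{SLG13} but not to that of~\cite{Sano}, or if we require agents to know who their friends are. Our approach is to capture this information by finitely many formulas, which we call a \emph{rigid basis}. Given a rigid basis, completeness and decidability transfer from the two dimensions to their combination (Theorem~\ref{thm:transfer}). This goes beyond~\cite{Sano,BF} in three respects.
\begin{enumerate}
\item For every set $\Theta$ of pure conditions on friendship that some network satisfies, $\HEFL(\Lambda\cup\Theta)$ is complete \emph{if and only if} the normal logic $\Lambda$ is Kripke complete (Theorem~\ref{thm:iff}). This contains \cite[Corollary~2, Theorem~6]{Sano}. It also covers non-canonical logics such as $\mathbf{GL}$ and $\mathbf{Grz}$.
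\item For arbitrary and for irreflexive symmetric friendship, modus ponens and necessitation are the only rules needed (Corollary~\ref{cor:orthodox}). In Sano's setting the price is two axiom schemes. When agents know their friends, the price is necessarily infinite (Theorem~\ref{thm:infinite}).
\item We find the exact complexity of these logics for the four standard logics of knowledge (Theorem~\ref{thm:complexity}). In particular, the logic with the language and the frame conditions of~\cite{SLG13} is EXPTIME-complete, whether or not agents know their friends. To our knowledge, no tight bound was known for any of these logics. Nishimura~\cite{Nishimura} raises the corresponding question for a different, related logic.
\end{enumerate}

Our construction adapts the surrogate and ``cactus'' techniques for fusions \cite{KW,FS,GP}. The idea of inflating models until their cardinalities match is also used by Kontchakov, Shkatov and Wolter~\cite{KSW}, for fusions whose components share an $\mathbf{S5}$ modality. In $\mathbf{EFL}$ no modality is shared, and what has to be matched are the names and the friends of an agent.

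The paper is organized as follows. Section~\ref{sec:sem} fixes the semantics and defines rigid bases. Section~\ref{sec:sys} presents the orthodox system, and Section~\ref{sec:comp} proves the transfer theorem. Section~\ref{sec:sano} applies it to Sano's system. Section~\ref{sec:ext} gives explicit axiomatizations, Section~\ref{sec:cx} treats complexity, and Section~\ref{sec:fd} lists open questions.

\section{Syntax, Two-dimensional Semantics and Rigid Bases}
\label{sec:sem}

Fix countably infinite sets of propositional variables $p,q,\ldots$ and of nominals $n,m,\ldots$. The language $\mathcal{L}$ is given by
\[
\varphi ::= n \mid p \mid \bot \mid \varphi\to\varphi \mid @_n\varphi \mid \F\varphi \mid \Box\varphi ,
\]
and $\mathcal{L}^{\A}$ also allows $\A\varphi$. We write $\dF$ and $\dA$ for the duals. The depth $\md(\varphi)$ counts the nesting of all of $@_n,\F,\A,\Box$. A formula is \emph{social} if it has no $\Box$, \emph{pure} if it has no propositional variable, and an \emph{$N$-formula} if all its nominals lie in $N$. An \emph{instance} of a formula is obtained by substituting formulas for its propositional variables.

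A \emph{model} is a tuple $\mathfrak{M}=(W,A,(R_a)_{a\in A},(\asymp_w)_{w\in W},\nu,V)$. Here $W$ and $A$ are non-empty, $R_a\subseteq W^2$, ${\asymp_w}\subseteq A^2$, the \emph{naming} $\nu$ maps nominals to $A$, and $V(p)\subseteq W\times A$. The clauses for $\bot$ and $\to$ are classical, and
\[
\begin{array}{lcl}
(w,a)\models p &\text{ iff }& (w,a)\in V(p),\\
(w,a)\models n &\text{ iff }& a=\nu(n),\\
(w,a)\models @_n\varphi &\text{ iff }& (w,\nu(n))\models\varphi,\\
(w,a)\models \F\varphi &\text{ iff }& (w,b)\models\varphi \text{ whenever } a\asymp_w b,\\
(w,a)\models \A\varphi &\text{ iff }& (w,b)\models\varphi \text{ for all } b\in A,\\
(w,a)\models \Box\varphi &\text{ iff }& (v,a)\models\varphi \text{ whenever } wR_av.
\end{array}
\]
Agents \emph{know their friends} if the model satisfies
\[
\text{(KYF)}\qquad wR_av \text{ implies that } a\asymp_w b \Leftrightarrow a\asymp_v b \text{ for all } b\in A.
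\]
A \emph{setting} is a choice of language together with a choice of whether to impose (KYF). The notions below are relative to a setting.

Throughout, $\Lambda$ is a consistent normal modal logic in $\Box$. It is \emph{Kripke complete} if it contains every modal formula valid on all $\Lambda$-frames. A \emph{network} is a pair $(A,\asymp)$ with $A\ne\emptyset$ and ${\asymp}\subseteq A^2$, and $\C$ is always a non-empty class of networks closed under isomorphism. We write $\All$ for the class of all networks and $\Gr$ for the class of \emph{graphs}, the irreflexive symmetric networks. Let $\Soc(\C)$ be the set of social formulas valid on $\C$ under all namings and valuations. Let $\mathbb{M}(\Lambda,\C)$ be the class of models of the setting in which every $(W,R_a)$ is a $\Lambda$-frame and every $(A,\asymp_w)$ is in $\C$. Its set of valid formulas is $\Log(\Lambda,\C)$.

An \emph{unfolding} of a network with a naming is a surjective bounded morphism onto it under which each named agent has exactly one preimage. If we pull back the naming and a valuation along an unfolding, a point and its image satisfy the same social formulas. We will use the following fact twice.
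\begin{itemize}
\item[$(\dagger)$] A symmetric network with no loop at a named agent can be unfolded to a graph.
\end{itemize}
To see this, take two copies of each unnamed agent, and join two distinct points whenever their images are related.

For a finite set $N$ of nominals, an \emph{$N$-network} is a network with a naming $\nu\colon N\to A$. A \emph{link} from a pointed $N$-network $(A,\asymp,\nu,a)$ to another one $(A',\asymp',\nu',a')$ is a bijection $h\colon A\to A'$ with $h(a)=a'$ and $h\circ\nu=\nu'$. If (KYF) is imposed, we also require that $a\asymp b$ iff $a'\asymp' h(b)$, for all $b$. A link need not respect any other edge.

\begin{definition}[Rigid basis]
A \emph{rigid basis} $P$ for $\C$ assigns to each finite $N$ a finite set $P_N$ of pure social $N$-formulas such that:
\begin{description}
\item[(P1)] Linked pointed $N$-networks over $\C$ agree on $P_N$.
\item[(P2)] There is an isomorphism-closed class $\mathsf{D}_N$ of $N$-networks over $\C$ with two properties. Every social $N$-formula satisfiable over $\C$ is satisfiable over $\mathsf{D}_N$. Any two pointed networks from $\mathsf{D}_N$ that agree on $P_N$ are linked.
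\end{description}
\end{definition}

\begin{lemma}\label{lem:basic}
Consider $\mathcal{L}$ without {\rm(KYF)}. If $\C$ is closed under disjoint unions, or if all its members have the same cardinality, then $P^0_N:=\{n,\ @_nm \mid n,m\in N\}$ is a rigid basis for $\C$.
\end{lemma}

\begin{proof}
(P1) is clear. If two pointed $N$-networks agree on $P^0_N$, then $\nu(n)\mapsto\nu'(n)$, $a\mapsto a'$ is a well-defined finite injection. It extends to a link as soon as the networks have the same cardinality. This settles the second case. In the first case, choose a network for each satisfiable social formula, and let $\kappa$ be an infinite bound on their sizes. Taking $\kappa$ disjoint copies, with the names kept in one copy, preserves satisfiability. So we may let $\mathsf{D}_N$ consist of the $N$-networks over $\C$ of size $\kappa$. \qed
\end{proof}

\section{Orthodox Hilbert System of Epistemic Logic of Friendship}
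\label{sec:sys}

\begin{definition}
Let $P$ be a rigid basis for $\C$. The axioms of $\OEFL(\Lambda,\C,P)$ are the instances of members of $\Lambda$, the instances of members of $\Soc(\C)$, and
\[
(\mathtt{Rig})\qquad \theta\to\Box\theta,\qquad \neg\theta\to\Box\neg\theta\qquad (N \text{ finite},\ \theta\in P_N).
\]
Its rules are modus ponens and necessitation for each operator of the language.
\end{definition}

\begin{proposition}[Soundness]\label{prop:sound}
Every theorem of $\OEFL(\Lambda,\C,P)$ belongs to $\Log(\Lambda,\C)$.
\end{proposition}

\begin{proof}
Only $(\mathtt{Rig})$ needs comment. If $wR_av$, then the identity on $A$ is a link from $(A,\asymp_w,\nu,a)$ to $(A,\asymp_v,\nu,a)$, so (P1) applies. \qed
\end{proof}

For $\All$ and $\Gr$, the set $\Soc(\C)$ can be replaced by finitely many schemes from Table~\ref{tab}. The blocks (S), (K) and (H) of the table make up Sano's system. They use \emph{necessity forms}~\cite{Goldblatt}, which are given by $L::=\#\mid\varphi\to L\mid @_n\Box L$. We write $L(\psi)$ for the result of putting $\psi$ in place of $\#$.

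\begin{table}[t]
\caption{Axiom schemes and rules}\label{tab}
\hrule\smallskip
\begin{tabular}{lp{0.9\textwidth}}
(S) & Tautologies and modus ponens; distribution axioms and necessitation for $\F$ and $@_n$;\newline
(\texttt{Ref}) $@_nn$;\quad (\texttt{Selfdual}) $\neg@_n\varphi\leftrightarrow@_n\neg\varphi$;\quad (\texttt{Elim}) $@_n\varphi\to(n\to\varphi)$;\newline
(\texttt{Agree}) $@_n@_m\varphi\to@_m\varphi$;\quad (\texttt{Back}) $@_n\varphi\to\F@_n\varphi$.\\[3pt]
(K) & Distribution axiom and necessitation for $\Box$;\newline
(\texttt{Rigid}) $@_nm\to\Box@_nm$ and $\neg@_nm\to\Box\neg@_nm$.\\[3pt]
(H) & (\texttt{DCom}) $@_n\Box@_n\varphi\leftrightarrow@_n\Box\varphi$;\newline
(\texttt{Name}) from $n\to\varphi$ infer $\varphi$, if $n$ is not in $\varphi$;\newline
($L$(\texttt{BG})) from $L(@_n\dF m\to@_m\varphi)$ infer $L(@_n\F\varphi)$, if $m$ is not in $L(@_n\F\varphi)$.\\[3pt]
(G) & $\varphi\to\F\dF\varphi$;\quad $\neg@_n\dF n$.\\[3pt]
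(A) & The $\mathbf{S5}$ axioms and necessitation for $\A$;\newline
$\A\varphi\to\F\varphi$;\quad $\A\varphi\to@_n\varphi$;\quad $@_n\varphi\to\A@_n\varphi$.
\end{tabular}
\smallskip\hrule
\end{table}

The next lemma is standard hybrid logic (cf.~\cite{BdRV,BC,tC}). We include the short proof.

\begin{lemma}\label{lem:social}
In $\mathcal{L}$, the block {\rm(S)} axiomatizes $\Soc(\All)$, and {\rm(S)+(G)} axiomatizes $\Soc(\Gr)$. The same holds in $\mathcal{L}^{\A}$ after adding {\rm(A)}.
\end{lemma}

\begin{proof}
Soundness is clear. Let $\Gamma$ be a maximal consistent set of social formulas. Let $X$ consist of the maximal consistent sets that agree with $\Gamma$ on all formulas $@_n\psi$ and $\A\psi$. By (\texttt{Back}), (\texttt{Selfdual}) and (A), the set $X$ is closed under the canonical relations for $\F$ and $\A$. The set $\Gamma^n:=\{\psi\mid@_n\psi\in\Gamma\}$ is maximal consistent and contains $n$. It lies in $X$ by (\texttt{Agree}), (\texttt{Selfdual}) and (A). By (\texttt{Elim}), it is the only member of $X$ that contains $n$. Give $X$ the canonical relation for $\F$ and the canonical valuation, and let $n$ name $\Gamma^n$. The usual induction shows that each member of $X$ satisfies exactly its elements. With (G), the relation is symmetric and has no loop at any $\Gamma^n$, so $(\dagger)$ yields a graph. \qed
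\end{proof}

\section{Semantic Completeness of the Orthodox Hilbert System}
\label{sec:comp}

In this section, $\Lambda$ is Kripke complete and $P$ is a rigid basis for $\C$. Fix a finite set $N$ and an $N$-formula $\varphi$. We write $\vdash$ for derivability in $\OEFL(\Lambda,\C,P)$ with $(\mathtt{Rig})$ restricted to $P_N$.

We look at the two dimensions separately. A \emph{row} is an $N$-network over $\C$ with a valuation that treats the formulas $\Box\psi$ as additional propositional variables. A \emph{column} is a Kripke model on a $\Lambda$-frame that treats as a propositional variable every formula not of the form $\bot$, $\psi\to\chi$ or $\Box\psi$. An $N$-formula true throughout all rows is an instance of a member of $\Soc(\C)$. By Kripke completeness, a formula true throughout all columns is an instance of a member of $\Lambda$.

A \emph{step} in a column follows its relation. A \emph{step} in a row leads from an agent to one of its friends, to a named agent, or, in $\mathcal{L}^{\A}$, to any agent. The operator for steps in a row is $\boxdot\chi:=\F\chi\land\bigwedge_{n\in N}@_n\chi$, with the further conjunct $\A\chi$ in $\mathcal{L}^{\A}$. We write $\mathrm{dist}(x,y)$ for the least number of steps from $x$ to $y$, which may be $\infty$.

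Let $\Phi$ be the set of subformulas of the members of $\{\varphi\}\cup P_N$, and put
\[
\Phi_j:=\{\psi\in\Phi\mid\md(\psi)\le j\}\cup P_N .
\]
A \emph{type} is a subset of $\Phi$ that respects the truth tables of $\bot$ and $\to$. The type $\tp(x)$ of a point in a row or column is the set of members of $\Phi$ true there. We write $t\equiv_ju$ if $t$ and $u$ agree on $\Phi_j$, and $t\approx u$ if they agree on $P_N$. Let $\hat t_j$ be the conjunction of the members of $\Phi_j\cap t$ and the negations of the members of $\Phi_j\setminus t$. Define $\pi_t$ in the same way from $P_N$.

\begin{definition}[Good types]\label{def:good}
By recursion on $j\ge0$, a type $t$ belongs to $G_j$ if both of the following hold.
\begin{description}
\item[(row)] Some row has a point $x$ with $\tp(x)\equiv_jt$ such that, for $1\le k\le j$, every $y$ reachable from $x$ in $k$ steps has $\tp(y)\in G_{j-k}$.
\item[(col)] Some column has a point $x$ with $\tp(x)\equiv_jt$ such that, for $1\le k\le j$, every $y$ reachable from $x$ in $k$ steps has $\tp(y)\in G_{j-k}$ and $\tp(y)\approx t$.
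\end{description}
We call such a pointed row or column a \emph{$j$-witness} for $t$.
\end{definition}

Each $G_j$ is closed under $\equiv_j$. Hence $\Sigma_j:=\bigvee_{t\in G_j}\hat t_j$ holds at a point exactly when its type is in $G_j$. So (row) and (col) say that the respective formulas
\[
\eta:=\hat t_j\land\bigwedge_{k=1}^{j}\boxdot^k\Sigma_{j-k}
\qquad\text{and}\qquad
\xi:=\hat t_j\land\bigwedge_{k=1}^{j}\Box^k(\Sigma_{j-k}\land\pi_t)
\]
are satisfiable in a row and in a column. By (P2) applied to $\eta$, a row witness can always be chosen over $\mathsf{D}_N$.

\begin{lemma}\label{lem:sigma}
For every $j$, we have $\vdash\Sigma_j$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $t\notin G_j$. Then $\neg\eta$ or $\neg\xi$ is an axiom. The induction hypothesis and necessitation give $\vdash\boxdot^k\Sigma_{j-k}$ and $\vdash\Box^k\Sigma_{j-k}$ for $1\le k\le j$. Moreover, $(\mathtt{Rig})$ gives $\vdash\pi_t\to\Box^k\pi_t$, and $\hat t_j\to\pi_t$ is a tautology. So $\vdash\hat t_j\to\eta\land\xi$, and therefore $\vdash\neg\hat t_j$. The disjunction of $\hat t_j$ over all types $t$ is a tautology, so $\vdash\Sigma_j$. \qed
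\end{proof}

\begin{lemma}[Model existence]\label{lem:exist}
If $t\in G_d$, then $\hat t_d$ is satisfiable in $\mathbb{M}(\Lambda,\C)$.
\end{lemma}

\begin{proof}
Take a row $d$-witness $(\mathfrak{H},a_0)$ for $t$ over $\mathsf{D}_N$, with agents $A$ and naming $\nu$. We create states in $\omega$ stages. Each state $w$ receives a row $\mathfrak{H}_w$ over $\mathsf{D}_N$ with agents $A$ and naming $\nu$, and each pair $(w,a)$ receives a \emph{rank} $r(w,a)\in\mathbb{Z}\cup\{-\infty\}$. Write $\tp(w,a)$ for the type of $a$ in $\mathfrak{H}_w$. For each agent $a$, the states are also grouped into columns, called \emph{$a$-columns}. We maintain four conditions.
\begin{enumerate}
\item If $r(w,a)\ge0$, then $\tp(w,a)\in G_{r(w,a)}$.
\item If $r(w,a)\ge1$, then $r(w,b)\ge r(w,a)-1$ for every step from $a$ to $b$ in $\mathfrak{H}_w$, and $r(v,a)\ge r(w,a)-1$ for every step from $w$ to $v$ in an $a$-column.
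\item If $w$ lies in the $a$-column $\mathfrak{K}$ and $r(w,a)\ge0$, then $\tp_{\mathfrak{K}}(w)\equiv_{r(w,a)}\tp(w,a)$.
\item If (KYF) is imposed, then $a$ has the same friends at all states of an $a$-column.
\end{enumerate}

\emph{Initial stage.} Create one state $w_0$, with $\mathfrak{H}_{w_0}:=\mathfrak{H}$ and $r(w_0,b):=d-\mathrm{dist}(a_0,b)$.

\emph{Successor stage.} Treat every pair $(w,a)$ such that $w$ already exists but lies in no $a$-column. Put $j:=r(w,a)$. If $j\ge0$, let $(\mathfrak{K},x)$ be a column $j$-witness for $\tp(w,a)$, which exists by condition~1. If $j<0$, let $(\mathfrak{K},x)$ be any pointed column. Identify $x$ with $w$, make the other points of $\mathfrak{K}$ fresh states, and declare $\mathfrak{K}$ an $a$-column. For each fresh state $v$, put $i:=j-\mathrm{dist}(x,v)$ and distinguish two cases.
\begin{itemize}
\item If $i<0$, let $\mathfrak{H}_v:=\mathfrak{H}_w$ and $r(v,b):=-\infty$ for all $b$.
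\item If $i\ge0$, then $u:=\tp_{\mathfrak{K}}(v)$ lies in $G_i$ and $u\approx\tp(w,a)$. Take a row $i$-witness $(\mathfrak{H}',y)$ for $u$ over $\mathsf{D}_N$. Since $P_N\subseteq\Phi_i$, the points $(\mathfrak{H}',y)$ and $(\mathfrak{H}_w,a)$ agree on $P_N$. These formulas are pure and social, so the underlying pointed networks agree on them. By (P2) there is a link $h$ from the first to the second. Let $\mathfrak{H}_v$ be the isomorphic copy of $\mathfrak{H}'$ obtained by transport along $h$. It has agents $A$ and naming $\nu$, and $y$ has become $a$. Put $r(v,b):=i-\mathrm{dist}(a,b)$, with the distance taken in $\mathfrak{H}_v$.
\end{itemize}
Conditions 1 and 3 follow from the definition of a witness and the closure of $G_i$ under $\equiv_i$. Condition~2 holds because one step increases the distance from a fixed point by at most one. Condition~4 holds because $h$ is a link.

Let $W$ be the set of all states. For each $a$, every state lies in exactly one $a$-column. Let $R_a$ be the union of the relations of the $a$-columns. Then $(W,R_a)$ is a disjoint union of $\Lambda$-frames, and hence a $\Lambda$-frame. Read $\asymp_w$ and $V$ off the rows $\mathfrak{H}_w$, and extend $\nu$ arbitrarily to all nominals. By condition~4, the resulting model $\mathfrak{M}$ is in $\mathbb{M}(\Lambda,\C)$.

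We show by induction on $\psi\in\Phi$ that
\[
\md(\psi)\le r(w,a)\quad\text{implies}\quad \bigl(\mathfrak{M},(w,a)\models\psi \iff \psi\in\tp(w,a)\bigr).
\]
The atomic and Boolean cases are immediate. The operators $\F$, $@_n$ and $\A$ are evaluated in $\mathfrak{H}_w$ as they are in $\mathfrak{M}$, and by condition~2 the induction hypothesis applies at every agent they inspect. Let $\psi=\Box\chi$, and let $\mathfrak{K}$ be the $a$-column of $w$. By condition~3, $\Box\chi\in\tp(w,a)$ iff $\chi\in\tp_{\mathfrak{K}}(v)$ for all $v$ with $wR_av$. By condition~2, each such $v$ has $r(v,a)\ge\md(\chi)$. So condition~3 and the induction hypothesis show that $\chi\in\tp_{\mathfrak{K}}(v)$ iff $\mathfrak{M},(v,a)\models\chi$. This completes the induction.

For $\psi\in P_N$ the equivalence holds at every rank, since $\psi$ is social. As $r(w_0,a_0)=d$ and $\tp(w_0,a_0)\equiv_dt$, the pair $(w_0,a_0)$ satisfies $\hat t_d$. \qed
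\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\Lambda$ be Kripke complete and $P$ a rigid basis for $\C$. For an $N$-formula $\varphi$ of depth $d$, the following are equivalent:
\begin{enumerate}
\item $\varphi\in\Log(\Lambda,\C)$;
\item $\varphi$ belongs to every type in $G_d$;
\item $\varphi$ is derivable in $\OEFL(\Lambda,\C,P)$, using $(\mathtt{Rig})$ for $P_N$ only.
\end{enumerate}
If $P_N$ is computable from $N$, then $\Log(\Lambda,\C)$ is decidable if and only if both $\Lambda$ and $\Soc(\C)$ are decidable.
\end{theorem}

\begin{proof}
Item 1 implies item 2 by Lemma~\ref{lem:exist}. Under item 2, the formula $\Sigma_d\to\varphi$ is a tautology, so Lemma~\ref{lem:sigma} gives item 3. Item 3 implies item 1 by Proposition~\ref{prop:sound}.

Decision procedures for $\Soc(\C)$ and $\Lambda$ test the satisfiability of $\eta$ and $\xi$. They therefore compute $G_0,\ldots,G_d$ in turn, and so decide item 2. Conversely, take a $\Lambda$-frame $(W,R)$ and a network $(A,\asymp)\in\C$, and put $R_a=R$ and ${\asymp_w}={\asymp}$ for all $a$ and $w$. This product satisfies (KYF). Such products show that $\Log(\Lambda,\C)$ is conservative over both $\Lambda$ and $\Soc(\C)$. \qed
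\end{proof}

\section{Hilbert System with Necessity Forms}
\label{sec:sano}

In this section we work in $\mathcal{L}$ without (KYF). Let $\Theta$ be a set of pure social formulas, closed under substitution of nominals for nominals, and let $\C_\Theta$ be the class of networks on which it is valid. Sano's regular implications are such formulas. The system $\HEFL(\Lambda\cup\Theta)$ consists of (S), (K), (H), the set $\Theta$ and all instances of members of $\Lambda$. By \cite[Proposition~3]{Sano}, it proves that $@_n$ commutes with the Boolean connectives, and it proves
\[
@_m@_n\psi\leftrightarrow@_n\psi,\qquad @_nm\leftrightarrow@_mn,\qquad @_nm\to(\psi[n/k]\leftrightarrow\psi[m/k]).
\]

The class $\C_\Theta$ may restrict the number of agents, so Lemma~\ref{lem:basic} need not apply to it. We first fix that number by means of a canonical model. The construction follows~\cite{Goldblatt,BF}. Its relations $R_a$ need not form $\Lambda$-frames, and the transfer theorem will repair this.

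\begin{lemma}\label{lem:canon}
If $\varphi$ is not a theorem of $\HEFL(\Lambda\cup\Theta)$, then $\varphi$ fails somewhere in a model in which every agent is named and every theorem is true everywhere.
\end{lemma}

\begin{proof}
A \emph{theory} is a set of formulas that contains all theorems and is closed under modus ponens and the rule
\[
(\omega)\qquad\text{from } L(@_n\dF m\to@_m\psi)\text{ for all } m,\text{ infer } L(@_n\F\psi).
\]
The theorems form a theory, by $L(\mathtt{BG})$. If $X$ is a theory, then so are
\[
X+\alpha:=\{\beta\mid\alpha\to\beta\in X\}\qquad\text{and}\qquad X_n:=\{\beta\mid@_n\Box\beta\in X\},
\]
because $\alpha\to L$ and $@_n\Box L$ are necessity forms.

Every consistent theory extends to a \emph{maximal} one, that is, a consistent theory that decides every formula. Indeed, run through all formulas $\alpha$, with current theory $X$. If $X+\alpha$ is consistent, pass to it. Otherwise $\neg\alpha\in X$ and $\alpha\notin X$. If $\alpha$ is then the conclusion of an application of $(\omega)$, which it can be in only one way, some premise $\beta$ is not in $X$, and we pass to the consistent theory $X+\neg\beta$. The union of this chain is a maximal theory.

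Take $n_0$ not in $\varphi$. By (\texttt{Elim}) and (\texttt{Name}), $@_{n_0}\varphi$ is not a theorem, so some maximal theory $\Gamma$ omits it. The agents are the classes $|n|$ of nominals under the equivalence relation $@_nm\in\Gamma$, and $\nu(n):=|n|$. The states are the maximal theories that contain the same formulas $@_nm$ as $\Gamma$. Put $\Delta R_{|n|}\Delta'$ iff $\Delta_n\subseteq\Delta'$. Put $|n|\asymp_\Delta|m|$ iff $@_n\dF m\in\Delta$, and $(\Delta,|n|)\in V(p)$ iff $@_np\in\Delta$. The theorems recalled above make all this well defined.

We show by induction that $(\Delta,|n|)\models\psi$ iff $@_n\psi\in\Delta$. The cases of atoms, Boolean connectives and $@_m$ follow from the same theorems.
\begin{itemize}
\item Let $\psi=\F\chi$. From (\texttt{Selfdual}), (\texttt{Back}) and (\texttt{Elim}) we derive $\neg@_m\chi\to\F(m\to\neg\chi)$, and hence $@_n\F\chi\land@_n\dF m\to@_m\chi$. So $@_n\F\chi\in\Delta$ implies $@_m\chi\in\Delta$ for every friend $|m|$ of $|n|$. The converse is $(\omega)$ with $L=\#$.
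\item Let $\psi=\Box\chi$. By (\texttt{DCom}), $@_n\Box\chi\in\Delta$ iff $@_n\chi\in\Delta_n$. If this holds, every $R_{|n|}$-successor of $\Delta$ contains $@_n\chi$. If it fails, extend $\Delta_n+\neg@_n\chi$ to a maximal theory $\Delta'$. By (\texttt{Rigid}), $\Delta'$ is a state. It is a successor of $\Delta$ and omits $@_n\chi$.
\end{itemize}
So $\varphi$ fails at $(\Gamma,|n_0|)$. By necessitation for $@_n$, all theorems are true everywhere. \qed
\end{proof}

\begin{theorem}\label{thm:iff}
Let $\C_\Theta$ be non-empty. Then $\HEFL(\Lambda\cup\Theta)$ is sound for $\mathbb{M}(\Lambda,\C_\Theta)$. It is complete for this class if and only if $\Lambda$ is Kripke complete.
\end{theorem}

\begin{proof}
The axioms are valid, and every rule preserves the property of being true everywhere under all namings. For (\texttt{Name}) and $L(\mathtt{BG})$, one lets the fresh nominal name the agent that refutes the conclusion. This gives soundness.

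Suppose that $\Lambda$ is Kripke complete and that $\varphi$ is not a theorem. Take $\mathfrak{M}$ from Lemma~\ref{lem:canon}, with agents $A$. All agents are named and $\Theta$ is closed under substitution of nominals, so each $(A,\asymp_w)$ is in $\C_\Theta$. Let $\C$ consist of the members of $\C_\Theta$ of cardinality $|A|$. By Lemma~\ref{lem:basic}, $P^0$ is a rigid basis for $\C$.

Every axiom of $\OEFL(\Lambda,\C,P^0)$ is true everywhere in $\mathfrak{M}$. Indeed, the instances of $\Lambda$ are theorems of $\HEFL(\Lambda\cup\Theta)$, the networks of $\mathfrak{M}$ are in $\C$, and $(\mathtt{Rig})$ for $P^0$ holds in every model. The orthodox rules preserve truth everywhere in a model. So $\varphi$ is not a theorem of $\OEFL(\Lambda,\C,P^0)$. By Theorem~\ref{thm:transfer}, it fails in $\mathbb{M}(\Lambda,\C)\subseteq\mathbb{M}(\Lambda,\C_\Theta)$.

Now suppose that a modal formula $\chi\notin\Lambda$ is valid on all $\Lambda$-frames. Then $\chi\in\Log(\Lambda,\C_\Theta)$, and we show that it is not a theorem. Let $(W,R,V_0)$ be the canonical model of $\Lambda$, which refutes $\chi$, and take $(A,\asymp)\in\C_\Theta$. Put $R_a=R$, ${\asymp_w}={\asymp}$ and $V(p)=V_0(p)\times A$. Fix any naming. By induction on $\psi$, the sets $\{w\mid(w,a)\models\psi\}$, for $a\in A$, form a \emph{finite} family of sets modally definable in $(W,R,V_0)$. In the case of $\F$, the new sets are intersections of subfamilies of a finite family. It follows that all instances of $\Lambda$ are true everywhere under all namings. The same holds for the other axioms, and hence for all theorems, but not for $\chi$. \qed
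\end{proof}

\section{Extensions of Epistemic Logic of Friendship}
\label{sec:ext}

We now treat $\All$ and $\Gr$ in all four settings. The formula $o_N:=\bigwedge_{n\in N}\neg n$ says that the current agent has no name in $N$. Let $P^*_N$ consist of $P^0_N$ and the following formulas, where $n$ ranges over $N$:
\begin{itemize}
\item $\dA o_N$, if the language is $\mathcal{L}^{\A}$;
\item $\dF n$ and $\dF o_N$, if (KYF) is imposed;
\item $n\land\dA(o_N\land\neg\dF n)$, if the language is $\mathcal{L}^{\A}$, (KYF) is imposed and $\C=\Gr$.
\end{itemize}

\begin{lemma}\label{lem:star}
In every setting, $P^*$ is a rigid basis for $\C\in\{\All,\Gr\}$.
\end{lemma}

\begin{proof}
In a graph, the last formula says that the current agent is $\nu(n)$ and has an unnamed non-friend. With this reading, (P1) is immediate for all the formulas.

For (P2), the L\"owenheim--Skolem theorem lets us start from a countable $N$-network over $\C$. Replace each unnamed agent $x$ by copies $(x,i)$ for $i\in\omega$, and each named agent $x$ by $(x,0)$. For $\Gr$, relate $(x,i)$ to $(y,k)$ iff $x\asymp y$. For $\All$, require in addition that $y$ is named or that $k$ is an even number greater than $i$. The projection is an unfolding. If the language is $\mathcal{L}$, also add $\aleph_0$ isolated unnamed agents. These operations stay within $\C$ and preserve satisfiability. Let $\mathsf{D}_N$ consist of the isomorphic copies of the resulting networks.

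Take two pointed networks from $\mathsf{D}_N$ that agree on $P^*_N$. As in Lemma~\ref{lem:basic}, the map $\nu(n)\mapsto\nu'(n)$, $a\mapsto a'$ is a finite injection. The unnamed agents form an empty or a countably infinite set. In $\mathcal{L}$ it is always infinite, and in $\mathcal{L}^{\A}$ the formula $\dA o_N$ decides which case holds. Without (KYF), the map therefore extends to a link.

With (KYF), the formulas $\dF n$ determine the named friends of $a$, and no unnamed agent is its own friend. Let $Y$ be the set of unnamed friends of $a$, and let $Z$ be the set of unnamed non-friends of $a$ other than $a$. Each is empty or countably infinite. The formula $\dF o_N$ decides whether $Y$ is empty. Whether $Z$ is empty is also decided by $P^*_N$:
\begin{itemize}
\item In $\mathcal{L}$, it contains the added isolated agents other than $a$.
\item In $\mathcal{L}^{\A}$ over $\All$, it is non-empty iff $\dA o_N$ holds, since odd copies are nobody's friends.
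\item In $\mathcal{L}^{\A}$ over $\Gr$, if $a$ is unnamed, then $Z$ contains the other copies of $a$. If $a$ is named, the last formula of the list decides.
\end{itemize}
So bijections between the two sets $Y$ and between the two sets $Z$ complete the link. \qed
\end{proof}

Theorem~\ref{thm:transfer} and Lemmas~\ref{lem:social} and~\ref{lem:star} give the following.

\begin{corollary}\label{cor:orthodox}
Let $\Lambda$ be Kripke complete and $\C\in\{\All,\Gr\}$. In every setting, $\Log(\Lambda,\C)$ is axiomatized by {\rm(S)}, {\rm(K)}, the instances of $\Lambda$ and $(\mathtt{Rig})$ for $P^*$, together with {\rm(G)} if $\C=\Gr$ and {\rm(A)} if the language is $\mathcal{L}^{\A}$. It is decidable if and only if $\Lambda$ is. In particular, in $\mathcal{L}$ without {\rm(KYF)}, the whole block {\rm(H)} of Sano's system can be replaced by
\[
n\to\Box n\qquad\text{and}\qquad\neg n\to\Box\neg n .
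\]
\end{corollary}

Here we used that $\Soc(\All)$ and $\Soc(\Gr)$ are decidable, which is well known and also follows from Theorem~\ref{thm:complexity} below. With (KYF), the list of axioms is infinite, because $o_N$ grows with $N$. This cannot be avoided.

\begin{theorem}\label{thm:infinite}
Impose {\rm(KYF)}, in either language. Let $\Lambda\subseteq\mathbf{S5}$ be Kripke complete, let $\C\in\{\All,\Gr\}$ and let $k\in\omega$. No set of formulas with at most $k$ nominals each generates $\Log(\Lambda,\C)$ by modus ponens, necessitation and uniform substitution (of formulas for variables and of nominals for nominals).
\end{theorem}

\begin{proof}
Take two states $w,v$ and agents $a,b,c_0,\ldots,c_k$. Let $R_a$ be the total relation, and let every other agent have the identity relation. At both states, friendship is a graph with an edge between $a$ and each $c_i$. At $w$ there is also an edge between $a$ and $b$, and there are no other edges. Let $T$ be the set of formulas true everywhere under all valuations and all namings with values in $\{c_0,\ldots,c_k\}$. Then $T$ is closed under the listed rules, and it contains the instances of $\Lambda$ and of $\Soc(\C)$.

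Let $|N|\le k$. Under any of these namings, some $c_i$ has no name in $N$, so $\dF o_N$ holds at both $(w,a)$ and $(v,a)$. These two points also agree on the rest of $P^*_N$, since $a$ is unnamed and has the same named friends at both states. So $T$ contains $(\mathtt{Rig})$ for $P^*_N$. By item~3 of Theorem~\ref{thm:transfer}, $T$ contains every member of $\Log(\Lambda,\C)$ with at most $k$ nominals.

Now let $N$ consist of names for all of $c_0,\ldots,c_k$. The formula $\dF o_N\to\Box\dF o_N$ is in $\Log(\Lambda,\C)$. It fails at $(w,a)$, so it is not in $T$. \qed
\end{proof}

\section{Complexity of Epistemic Logic of Friendship}
\label{sec:cx}

We use three published results. Satisfiability in $\mathbf{K}$ is PSPACE-hard~\cite{Ladner}. Satisfiability of social $\mathcal{L}$-formulas over $\All$ is in PSPACE~\cite{ABM}. Finally, it is EXPTIME-hard to decide, for modal formulas $\alpha$ and $\beta$, whether some Kripke model makes $\alpha$ true everywhere and $\beta$ true somewhere (see~\cite{Spaan} and \cite[Chapter~6]{BdRV}).

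\begin{theorem}\label{thm:complexity}
Let $\Lambda\in\{\mathbf{K},\mathbf{KT},\mathbf{S4},\mathbf{S5}\}$. With or without {\rm(KYF)}, the complexity of $\Log(\Lambda,\C)$ is as follows.
\begin{center}\rm
\begin{tabular}{l|cc}
 & $\C=\All$ & $\C=\Gr$\\\hline
$\mathcal{L}$ & \ PSPACE-complete\ \ & \ EXPTIME-complete\ \\
$\mathcal{L}^{\A}$ & \ EXPTIME-complete\ \ & \ EXPTIME-complete\
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
\textbf{Lower bounds.} The logic is conservative over $\Soc(\C)$, so it suffices to consider social formulas. For $\All$, we have $\mathbf{K}$ in the operator $\F$, and in $\mathcal{L}^{\A}$ we have the formulas $\A\alpha\land\beta$.

For $\Gr$ we use a spy point, as in~\cite{ABM,tC}. Write $\alpha$ and $\beta$ with the operator $\F$. Take variables $q_\chi$ for their subformulas $\chi$, and colours $c_0,c_1,c_2$, with indices read modulo~$3$. Let $\gamma$ say that exactly one colour holds, that $q_\alpha$ holds, that the $q_\chi$ respect $\bot$ and $\to$, and that
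\[
q_{\F\chi}\leftrightarrow\bigwedge_{i<3}\bigl(c_i\to\F(c_{i+1}\to q_\chi)\bigr)
\]
for each subformula $\F\chi$. Consider the formula
\[
n\land\dF q_\beta\land\F\bigl(\gamma\land\F((c_0\lor c_1\lor c_2)\to\dF n)\bigr).
\]
Suppose that it holds in a graph, and let $X$ be the set of friends of $\nu(n)$. By symmetry, every coloured friend of a member of $X$ is in $X$. On $X$, draw an arrow from each point of colour $i$ to its friends of colour $i+1$, and interpret $p$ by $q_p$. By induction, $\chi$ holds exactly where $q_\chi$ does. So $\alpha$ holds everywhere and $\beta$ somewhere. Conversely, unravel a model of $\alpha$ and $\beta$ into a tree from a point satisfying $\beta$. Colour it by depth modulo~$3$, forget the direction of the edges, and add an uncoloured agent named $n$ adjacent to all other points. If $q_\chi$ is interpreted by $\chi$, the displayed formula holds at the new agent.

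\smallskip\noindent
\textbf{Preparation for the upper bounds.} We use Section~\ref{sec:comp} with the basis $P^*$, where $N$ is the set of nominals of $\varphi$. Then $|\Phi|$ is polynomial in the length of $\varphi$, and $N\subseteq\Phi$. By Theorem~\ref{thm:transfer}, it suffices to decide membership in $G_j$ for $j\le\md(\varphi)$.

By Lemmas~\ref{lem:sigma} and~\ref{lem:exist} and soundness, $t\in G_j$ iff $\hat t_j$ is satisfiable in $\mathbb{M}(\Lambda,\C)$. Hence $G_j\subseteq G_{j-1}$, where $G_{-1}$ denotes the set of all types. Moreover, a pointed model of $\hat t_j$ supplies a row, namely its current state, and a column, namely the part of $(W,R_a)$ generated by that state. In both, every formula keeps its truth value. This gives:
\begin{itemize}
\item[$(\ast)$] Every $t\in G_j$ has row and column $j$-witnesses all of whose types lie in every $G_i$. In the column, all types are $\approx t$.
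\end{itemize}
Note also that (col) always holds for $j=0$. So every type realized in a row is in $G_0$.

We give tests for rows and for columns that may query $G_i$ for $i<j$. Each test accepts every $t\in G_j$. This is seen by running it on the types of the witnesses in $(\ast)$. We check in each case that acceptance implies (row) or (col), respectively. Then $t\in G_j$ iff both tests accept. The tests adapt the methods of Ladner~\cite{Ladner} and Pratt~\cite{Pratt}. For columns we may assume $j\ge1$. Call a type $u$ \emph{reflexive} if $\Box\chi\in u$ implies $\chi\in u$.

\smallskip\noindent
\textbf{Columns for $\mathbf{K}$ and $\mathbf{KT}$.} For $0\le k\le j$, let $\mathrm{ok}(u,k)$ mean that:
\begin{itemize}
\item $u\approx t$ and $u\in G_{\min(k,j-1)}$, and for $\mathbf{KT}$ the type $u$ is reflexive;
\item if $k\ge1$, then for each $\Box\psi\in\Phi\setminus u$ there is a type $u'\supseteq\{\chi\mid\Box\chi\in u\}$ with $\psi\notin u'$ and $\mathrm{ok}(u',k-1)$.
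\end{itemize}
Accept if $\mathrm{ok}(u,j)$ for some $u\equiv_jt$. The successful calls form a tree, to which we add loops for $\mathbf{KT}$. Interpret the atoms of the column according to the labels $u$. By induction on formulas, the node of a call $(u,k)$ has a type $\equiv_ku$. If it is reachable from the root in $l\ge1$ steps, then $\min(k,j-1)\ge j-l$, so its type is in $G_{j-l}$. Thus (col) holds. The recursion has depth at most $j$ and needs polynomial space.

\smallskip\noindent
\textbf{Columns for $\mathbf{S4}$ and $\mathbf{S5}$.} Let $X$ be the set of reflexive types $u\in G_{j-1}$ with $u\approx t$, and let $B(u)$ be the set of formulas of the form $\Box\chi$ in $u$. Call a set $B$ \emph{viable} if for each $\Box\psi\in\Phi\setminus B$ there is $u\in X$ with $\psi\notin u$ such that either $B(u)=B$ or, for $\mathbf{S4}$ only, $B(u)\supsetneq B$ and $B(u)$ is viable. Accept if $B(u)$ is viable for some $u\in X$ with $u\equiv_jt$. Take the types $u\in X$ with viable $B(u)$. Relate them by inclusion of the sets $B(u)$ for $\mathbf{S4}$, and by equality for $\mathbf{S5}$. In this column every point is its own type, so (col) holds. The recursion has depth at most $|\Phi|$ and needs polynomial space.

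\smallskip\noindent
\textbf{Rows in exponential time.} A \emph{table} $\tau$ assigns to each $n\in N$ a type containing $n$. A type $u$ \emph{fits} $\tau$ if $n\in u$ implies $u=\tau(n)$, and if $@_n\psi\in u\Leftrightarrow\psi\in\tau(n)$ for all $@_n\psi\in\Phi$.

Try every table $\tau$ and every $u_0\equiv_jt$. Start from the types $u\in G_{j-1}$ that fit $\tau$, contain the same formulas $\A\psi$ as $u_0$, and contain $\psi$ whenever $\A\psi\in u_0$. Put $u\asymp u'$ if $\{\chi\mid\F\chi\in u\}\subseteq u'$. For $\Gr$, also require this with $u$ and $u'$ exchanged, and forbid loops at types that contain a nominal. Repeatedly delete any $u$ for which some $\F\psi\in\Phi\setminus u$ has no remaining $u'$ with $u\asymp u'$ and $\psi\notin u'$. Accept if $u_0$ and all $\tau(n)$ survive and, for each $\A\psi\in\Phi\setminus u_0$, some survivor omits $\psi$.

The types of a witness from $(\ast)$ survive for the table of that witness. Conversely, on acceptance the survivors, with $n$ naming $\tau(n)$, form a structure in which every point is its own type. For $\Gr$ we then apply $(\dagger)$. Thus (row) holds. There are at most $2^{|\Phi|}$ types and $2^{|\Phi||N|}$ tables. So, with the column tests, we can list $G_0,G_1,\ldots,G_{\md(\varphi)}$ in exponential time. This proves all the EXPTIME bounds.

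\smallskip\noindent
\textbf{Rows in polynomial space.} Let the language be $\mathcal{L}$ and $\C=\All$. The members of $P^*_N$ now have depth at most $1$. For $j=0$, condition (row) is the satisfiability of the social formula $\hat t_0$, which is in PSPACE. Let $j\ge1$. For a table $\tau$ and $0\le k\le j$, let $\mathrm{ok}_\tau(u,k)$ mean that:
\begin{itemize}
\item $u$ fits $\tau$ and $u\in G_{\min(k,j-1)}$;
\item if $k\ge1$, then for each $\F\psi\in\Phi\setminus u$ there is a type $u'\supseteq\{\chi\mid\F\chi\in u\}$ with $\psi\notin u'$ such that $u'$ is a value of $\tau$ or $\mathrm{ok}_\tau(u',k-1)$.
\end{itemize}
Accept if, for some $\tau$ and some $u_0\equiv_jt$, we have $\mathrm{ok}_\tau(u_0,j)$ and $\mathrm{ok}_\tau(\tau(n),j-1)$ for all $n\in N$.

On acceptance, build a row of labelled and ranked points. Take one named point of rank $j-1$ for each value of $\tau$, and a root of rank $j$ labelled $u_0$. If $u_0$ is a value of $\tau$, the root is that named point, with its rank raised to $j$. Give each point of rank $k\ge1$ a friend for each type $u'$ demanded by the test. This friend is the named point if $u'$ is a value of $\tau$. Otherwise it is a fresh point of rank $k-1$, whose label $u'$ contains no nominal because it fits $\tau$. Interpret the atoms according to the labels.

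A step lowers the rank by at most one. By induction on formulas, a point of rank $k\ge1$ therefore has a type $\equiv_k$ its label. A point reachable from the root in $l$ steps, where $1\le l<j$, has rank $k\ge j-l$. Its label is in $G_{\min(k,j-1)}\subseteq G_{j-l}$, so its type is in $G_{j-l}$. For $l=j$, recall that every type realized in a row is in $G_0$. Thus (row) holds.

This test and the column tests use polynomial space apart from their queries to $G_i$ with $i<j$. Answer the queries recursively, reusing the space. The nesting depth is at most $\md(\varphi)$, so the total space is polynomial. \qed
\end{proof}

\section{Further Directions}
\label{sec:fd}

We have shown that Kripke completeness of the logic of knowledge is exactly what Sano's system needs, identified settings in which its non-orthodox rules can be eliminated, and located the main versions of $\mathbf{EFL}$ in PSPACE and EXPTIME. Our results concern the static languages without $\downarrow$, over sets of agents of unrestricted size. The following questions remain.
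\begin{enumerate}
\item For which sets $\Theta$ of regular implications does $\Log(\Lambda,\C_\Theta)$ have a finite orthodox axiomatization?
\item Does the transfer theorem extend to common knowledge among the agents who satisfy a given formula? Our use of ranks relies on each operator taking one step.
\item What is the complexity of the dynamic logics of~\cite{SLG13}? Eliminating the dynamic operators may increase the length of a formula.
\item Can rigid bases be adapted to nominals in both dimensions, so as to settle the complexity question of~\cite{Nishimura}?
\end{enumerate}

\end{document}
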